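\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{A Global Asymptotic Analysis of the\\ First Discrete Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{center}
Short Title: Global asymptotics of dPI\\
AMS No's: 39A36, 34M55, 34E20
\end{center}

\begin{abstract}
We find the behaviour as $n\to\infty$ of every solution of the first discrete
Painlev\'e equation (dPI), for arbitrary complex parameters. Apart from two
one-parameter pole-free families, all solutions obey a single elementary
product formula. Its error is $O(n^{-1/2}\log n)$ on the Riemann sphere, with
no neighbourhoods of poles removed. The formula gives the long-time law of the
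energy-like parameter, including the case $\gamma\ne0$ left open by Joshi
(1996). A corrected form of this parameter is $O(1/n)$ when $\gamma/\sqrt\alpha$
is real, and otherwise is generically of exact order $1/(\sqrt n\log n)$. We
also solve the connection problem between $n\to+\infty$ and $n\to-\infty$.
\end{abstract}

\section{Introduction}
This paper concerns the orbits of the first discrete Painlev\'e equation (dPI)
\begin{equation}
y_{n+1}+y_n+y_{n-1}=\frac{\alpha n+\beta}{y_n}+\gamma,\qquad \alpha\neq0,
\label{dPI}
\end{equation}
for large integers $n$. Scaling $y_n$ by $\sqrt\alpha$ replaces
$(\alpha,\beta,\gamma)$ by $(1,\beta/\alpha,\gamma/\sqrt\alpha)$. We therefore
take $\alpha=1$ and let $\beta,\gamma$ be complex. A real equation with
$\alpha<0$ then has imaginary $\gamma$.

Joshi \cite{J} carried Boutroux's analysis \cite{B} of the first Painlev\'e
equation over to dPI. She showed formally that $u_n=y_n/\sqrt n$ is locally an
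elliptic function, labelled by the slowly varying parameter
\[
E=(u_{n-1}+u_n)(u_{n-1}u_n-1),
\]
and that there are pole-free behaviours $u_n\approx\pm1/\sqrt3$ and
$u_n\approx\pm i(-1)^n$. She also averaged the change of $E$ over one period.
For $\gamma=0$ the result is the analogue of Boutroux's. The evolution of $E$
for $\gamma\ne0$ was left open.

Vereshchagin \cite{V} classified solutions asymptotically, treating regular
ones by the isomonodromy method and singular ones by Whitham's method. Further
classes of asymptotic solutions were constructed by Aptekarev and Novokshenov
\cite{AN}, and the Stokes phenomenon of the pole-free series was found by Joshi
and Lustri \cite{JL}. Rigorous results are available for positive solutions
\cite{F,LQ,ELT} and for recurrence coefficients of orthogonal polynomials with
complex quartic weights \cite{BT}. On the passage from $n=+\infty$ to
$n=-\infty$ there is numerical evidence. Ercolani, Lega and Tippings \cite{ELT}
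observed that positive orbits with $\beta=0$, $\gamma<0$ come from an
alternating behaviour at $-\infty$. Adler and Suleimanov \cite{AS} computed
solutions with square-root asymptotics at both ends for $\gamma>0$, and stated
their existence as an open problem. They also observed that generic real orbits
split into four curves according to $n\bmod4$. To our knowledge, no formula
with an error bound has been available for the general solution.

We prove that the general solution satisfies
\[
u_n\approx i(-1)^n\prod_j\frac{1-Z_{n,j}}{1+Z_{n,j}},\qquad
Z_{n,j}=\pm A\,\Gamma(\nu+j)\,(8n)^{1/2-\nu-j}e^{i\gamma\sqrt n},
\]
where $\nu$ and $A$ are constants of integration, and we account for all the
remaining solutions. For real $\gamma$ one factor of the product matters. For
non-real $\gamma$ the factors become active one after another, so that the
orbit switches for ever between the two behaviours $\pm i(-1)^n$. Each switch
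changes $nE$ by $\pm2i$. We then express the constants at $-\infty$ through
those at $+\infty$. This proves, for Eqn (\ref{dPI}), the two-sided asymptotic
behaviours observed in \cite{ELT,AS}.

We use the linear problem of Fokas, Its and Kitaev \cite{FIK}. The strategy of
estimating monodromy data and then inverting the estimate by a fixed point
argument is due to Kitaev \cite{K}. For the comparison with Weber's equation
see also \cite{BCLM}. Phases containing $\log n$ and Gamma functions are known
for orthogonal polynomials with a jump or a crossing \cite{IK,BY}, and the
competition between the exponents $\nu+j$ resembles that between
Fisher--Hartwig representations \cite{DIK}. Here the dominant $j$ can grow like
$\sqrt n/\log n$, and the estimates must be uniform over that range.

The results are stated in Section 2. In Section 3 we construct two exact first
integrals, which are estimated in Section 4 and inverted in Section 5. Sections
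6, 7 and 8 treat the pole-free solutions, the energy and the connection problem.

\section{Global Asymptotic Results}
Write $N=n+\beta$. A finite pair $(y_{n-1},y_n)$ is called a {\sl state} at
level $n$. Orbits are continued through $y_n=0$ by singularity confinement
\cite{GRP}. If $(y_{n-1},y_n)=(x,\epsilon)$ and $N(N+3)\ne0$, then as
$\epsilon\to0$
\begin{equation}
y_{n+1}\sim\frac N\epsilon,\quad y_{n+2}\sim-\frac N\epsilon,\quad
y_{n+3}\sim-\frac{N+3}{N}\epsilon,\quad y_{n+4}\to\frac{Nx+2\gamma}{N+3}.
\label{conf}
\end{equation}
So a solution may contain the block $x,0,\infty,\infty,0,(Nx+2\gamma)/(N+3)$
wherever $N(N+3)\neq0$. Solutions which agree for all large $n$ are identified.
A solution defined for all $n\in\Z$ is called {\sl two-sided}. If
$\beta\notin\Z$, every solution extends uniquely to a two-sided one.

By {\sl asymptotic data} we mean a number $\nu\in\C$ and a sequence $A_j$,
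$j\in\Z$, of one of the following two kinds. We write $\nu_j=\nu+j$.
\begin{itemize}
\item[(a)] $\nu\notin\Z$ and $A_j=A\,\Gamma(\nu_j)$ with $A\in\C\setminus\{0\}$.
\item[(b)] $\nu_k=1$ for an integer $k$. The numbers $A_k$ and $1/A_{k-1}$ are
finite and at least one of them is zero. The other $A_j\in\C\cup\{\infty\}$ are
given by $A_{j+1}=\nu_jA_j$ for $j\ne k-1$.
\end{itemize}
The data $(\nu,A_j)$ and $(\nu+2,-A_{j+2})$ are identified. Put
\[
w_j=w_j(n)=A_j(8n)^{1/2-\nu_j}e^{i\gamma\sqrt n},\qquad
Z_{n,j}=(-1)^{(n-j)(n-j+1)/2}\,w_j .
\]
We write $u\simeq u'$ if the chordal distance between $u$ and $u'$ on the
Riemann sphere is $O(n^{-1/2}\log n)$. The implied constant may depend on the
solution.

\begin{theorem}\label{main}
Let $\beta,\gamma\in\C$. For each sign, the solutions with
$y_n=\pm\sqrt{n/3}+O(1)$ form a family parametrized by $\C$. All other
solutions are in one-to-one correspondence with asymptotic data, and satisfy
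\begin{equation}
\frac{y_n}{\sqrt n}\simeq i(-1)^n\prod_{|j|\le 2\lfloor\sqrt n\rfloor}
\frac{1-Z_{n,j}}{1+Z_{n,j}}\qquad(n\to+\infty).
\label{formula}
\end{equation}
A factor with $Z_{n,j}=\infty$ is read as $-1$.
\end{theorem}

From now on, {\sl pole-free} refers to the two families $\pm\sqrt{n/3}$. For a
state at level $n$, define
\[
\mathcal E_n=n^{-3/2}(y_{n-1}+y_n-\gamma)(y_{n-1}y_n-N).
\]
When $u_{n-1},u_n$ are bounded, this equals
$E-\gamma(u_{n-1}u_n-1)/\sqrt n+O(1/n)$.

\begin{theorem}\label{energy}
Consider a solution which is not pole-free.

{\rm(i)} If $\gamma$ is real, then $\mathcal E_n=O((1+|u_n|)/n)$. If $\beta$ and
the solution are also real, then $\re\nu_k=1/2$ and $|A_k|=1$ for some $k$, and
\[
u_n\simeq\tan\theta_n,\quad\cot\theta_n,\quad-\cot\theta_n,\quad-\tan\theta_n
\]
for $n-k\equiv0,1,2,3\pmod 4$ respectively, where
\[
2\theta_n=\gamma\sqrt n-(\im\nu)\log 8n+\arg A_k .
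\]

{\rm(ii)} Suppose the data are of kind {\rm(b)}, and either $\im\gamma<0$ and
$A_k=0$, or $\im\gamma>0$ and $A_{k-1}=\infty$. Then
$y_n=i(-1)^{n-k}\sqrt n+O(1)$.

{\rm(iii)} In all other cases with $\im\gamma\ne0$, $u_n^2$ does not tend to
$-1$, and
\[
n\mathcal E_n=-2iJ_*+O(1+|u_n|),
\]
where $J_*$ is the real root of $J_*\log(8en/|J_*|)=-\sqrt n\,\im\gamma$ with
$|J_*|<\sqrt n$. In particular, along any sequence of states on which $u_n$ is
bounded,
\[
\mathcal E_n\sim\frac{4i\,\im\gamma}{\sqrt n\,\log n}.
\]
\end{theorem}

To state the connection formulae, we encode the data in a sequence
$X_j\in\C\cup\{\infty\}$ of period two. For kinds (a) and (b) respectively, put
\begin{gather}
X_j=\sqrt{\frac\pi2}\,\frac{e^{i\pi(\beta+j-1)/2}A}{\sin(\pi\nu_j/2)},
\label{dicta}\\
X_k=\sqrt{\frac\pi2}\,e^{i\pi(\beta+k-1)/2}A_k,\qquad
X_{k-1}=\sqrt{\frac2\pi}\,e^{i\pi(\beta+k-2)/2}A_{k-1}.
\label{dictb}
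\end{gather}
In both cases $X_{j+1}/X_j=i\tan(\pi\nu_j/2)$, that is,
\begin{equation}
e^{i\pi\nu_j}=\frac{X_j+X_{j+1}}{X_j-X_{j+1}}.
\label{nu}
\end{equation}
Hence the data correspond bijectively to the pairs $(X_0,X_1)$ with
$X_0\ne\pm X_1$. Kind (b) occurs exactly when some $X_j$ is $0$ or $\infty$.

If $y_n$ is two-sided, then $\hat y_n=-iy_{-n}$ solves dPI with
$\hat\beta=-\beta$, $\hat\gamma=-i\gamma$. So the behaviour as $n\to-\infty$ is
given by Theorem \ref{main} applied to $\hat y$. We denote the corresponding
sequence by $\hat X_j$, and put $\kappa_j=e^{-i\pi(j+\beta)}$.

\begin{theorem}\label{conn}
{\rm(i)} Let $y$ be two-sided and not pole-free. Then $\hat y$ is pole-free if
and only if $(1-X_0)(1-\kappa_0X_1)=\pm(1-X_1)(1+\kappa_0X_0)$. Otherwise
\begin{equation}
\hat X_j=\kappa_j\,\frac{1-X_{j+1}}{1-\kappa_jX_{j+1}}\cdot
\frac{X_{j+1}+X_j}{X_{j+1}-X_j}.
\label{connf}
\end{equation}
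These relations are read in homogeneous coordinates if some $X_j=\infty$.

{\rm(ii)} Consider the two-sided solutions with $y_n\sim\sqrt{n/3}$ as
$n\to+\infty$. Let $\beta\notin\Z$. For each choice of sign, exactly one of them
satisfies $y_n\sim\pm(-1)^n\sqrt{|n|}$ as $n\to-\infty$ if $\re\gamma>0$, and
none does if $\re\gamma<0$. If instead $\beta\in\Z$ and $\re\gamma<0$, all of
them satisfy $y_n\sim(-1)^{n+\beta}\sqrt{|n|}$ as $n\to-\infty$.
\end{theorem}

For real $\beta\notin\Z$ and $\gamma>0$, the two solutions in (ii) are real, by
uniqueness. We do not address their signs or regularity at finite $n$, nor the
additional term in $(-1)^n$ allowed in \cite{AS}.

\section{First Integrals}
For a state $(x,y)$ at level $n$, put
\[
p=x+y-\gamma,\qquad q=xy-N+\tfrac12,\qquad \xi=\tfrac12(y-x),
\]
and let $V=z^4/4-\gamma z^2/2$. Consider the system \cite{FIK}
\begin{equation}
\Psi'=\mathcal A_n\Psi,\qquad
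\mathcal A_n=\begin{pmatrix}-V'/2-yz& yz^2+N-xy\\ -z^2-p& V'/2+yz\end{pmatrix}.
\label{lax}
\end{equation}
Multiplying out shows that dPI implies
$\mathcal A_{n+1}\mathcal L=\mathcal L'+\mathcal L\mathcal A_n$, where
$\mathcal L=\left(\begin{smallmatrix}z&-y\\1&0\end{smallmatrix}\right)$.

By the standard theory of irregular singular points \cite{FIKN,S}, for each
$k\in\Z$ there is a unique solution $\Psi_k$ such that, as $z\to\infty$ in
$|\arg z-k\pi/4|<3\pi/8$,
\[
\Psi_k=\begin{cases}
\bigl((1,0)^T+O(1/z)\bigr)z^Ne^{-V/2},& k\text{ even},\\
\bigl((0,1)^T+O(1/z)\bigr)z^{-N}e^{V/2},& k\text{ odd}.
\end{cases}
\]
It is entire in $z,x,y$ and recessive for $|\arg z-k\pi/4|<\pi/8$. For even $k$
we have $\det(\Psi_k,\Psi_{k\pm1})=1$. The Stokes multipliers $\lambda_k$ are
defined by
\[
\Psi_{k+1}-\Psi_{k-1}=\lambda_k\Psi_k .
\]
The map $(\iota\Psi)(z)=\operatorname{diag}(1,-1)\Psi(-z)$ acts on solutions
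and has trace zero. With $\kappa=\kappa_n$,
\begin{equation}
\Psi_{k+4}=\kappa^{-1}\iota\Psi_k\quad(k\text{ even}),\qquad
\Psi_{k+4}=-\kappa\,\iota\Psi_k\quad(k\text{ odd}).
\label{sym}
\end{equation}
Thus $\lambda_{k+4}=-\kappa^{\pm2}\lambda_k$. Writing $\Psi_k(0)=(a_k,b_k)^T$,
we get
\[
\lambda_2=a_3b_1-a_1b_3,\qquad \lambda_4=-\kappa(a_1b_3+a_3b_1).
\]
We call the state {\sl exceptional} if $\lambda_2\lambda_4=0$. Otherwise
\[
X=a_1/a_3,\qquad Y=b_1/b_3
\]
are well defined points of the Riemann sphere, and $X\ne\pm Y$.

Comparison at $z=\infty$ shows that $\mathcal L\Psi_k^{(n)}$ equals
$\Psi_k^{(n+1)}$ for even $k$ and $y\Psi_k^{(n+1)}$ for odd $k$. So one step of
dPI divides the even multipliers by $y$, multiplies the odd ones by $y$, and
interchanges $X$ and $Y$. These rules pass to the limit across a confined
singularity, since $y_ny_{n+1}y_{n+2}y_{n+3}\to N(N+3)$ in (\ref{conf}).
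Therefore either all states of a solution are exceptional or none is. In the
second case there is a sequence $X_j$ of period two such that
$(X,Y)=(X_n,X_{n+1})$ at level $n$. We {\sl define} the asymptotic data of the
solution from this sequence by (\ref{dicta}) and (\ref{dictb}).

\begin{lemma}\label{uniq}
{\rm(i)} Two states at one level coincide if their multipliers are related by
$\tilde\lambda_k=c^{(-1)^k}\lambda_k$, $c\ne0$, for four consecutive $k$.

{\rm(ii)} Let a non-exceptional solution have first integrals $X_j$. If a
non-exceptional state at a large level $n$ has $(X,Y)=(X_n,X_{n+1})$, then that
state is $(y_{n-1},y_n)$.
\end{lemma}

\begin{proof}
(i) By (\ref{sym}) the relation holds for all $k$. Hence a single entire matrix
$C(z)$ sends $\Psi_k$ to $c\tilde\Psi_k$ for all even $k$ and to $\tilde\Psi_k$
for all odd $k$. It tends to $\operatorname{diag}(c,1)$ in every sector, so it
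is constant. The lower left entries of the two systems give $c=1$, and the
systems coincide.

(ii) Suppose two states at level $n$ have the same $(X,Y)$. There is an
invertible diagonal matrix $D$ with $\tilde\Psi_k(0)=D\Psi_k(0)$ for $k=1,3$,
and so for all odd $k$. For even $k$ this gives
$\tilde\lambda_k=\lambda_k\det D\ne0$ and $\tilde\Psi_k(0)=D\Psi_k(0)/\det D$.
Thus (i) applies with $c=\det D$. The holomorphic map $(x,y)\mapsto(X,Y)$ is
therefore injective, and hence a homeomorphism onto an open set.

It remains to see that the solution has a state at level $n$. If not, it has a
state $(x,0)$ at one of the three preceding levels. Replacing this by
$(x,\epsilon)$ produces states at level $n$ which are unbounded as
$\epsilon\to0$, while their $(X,Y)$ converge to a point of that open set. This
is a contradiction.
\end{proof}

\section{Asymptotics of the First Integrals}
Let $s=\sqrt n$ and $c_0=\beta-1/2-\gamma^2/4$. Then
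\begin{equation}
q=-s^2-\xi^2-c_0+p(p+2\gamma)/4 .
\label{q}
\end{equation}
We introduce the variables
\[
\mu=\frac{i(pq-\xi)}{2s},\qquad W=\frac{s+i\xi}{s-i\xi},\qquad
\ell=1+|\mu|,\qquad\eta=\frac{1+|p|}{s},
\]
and consider, for fixed $M$, the states with
\begin{equation}
|\xi|\le Ms,\quad |q|\ge\frac{s(1+|p|)}M,\quad |\im\mu|\le M,\quad
|\mu|\le\frac{Ms}{\log s}.
\label{dom}
\end{equation}
For these, $p=O(\ell^{1/2})$, $\eta=O(s^{-1/2})$, $q=O(s^2)$ and
$q=-(s^2+\xi^2)(1+O(\eta))$. In particular $|s\pm i\xi|$ is bounded below.
All estimates in this section are uniform on (\ref{dom}) as $n\to\infty$.

We label $\Psi_1,\Psi_3$ by $\ep=+,-$, and set $\omega_+=e^{i\pi/4}$,
$\omega_-=e^{3i\pi/4}$. Put
\[
g_0(a)=\frac1{\Gamma(\frac34+\frac a2)},\qquad
g_1(a)=\frac1{\Gamma(\frac14+\frac a2)},\qquad
\|g(a)\|=|g_0(a)|+\frac{|g_1(a)|}{(1+|a|)^{1/2}} .
\]

\begin{prop}\label{direct}
On the set {\rm(\ref{dom})},
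\begin{align*}
a_\ep&=C_\ep(s+i\ep\xi)\bigl[g_0(\ep\mu)+O(\eta)\|g(\ep\mu)\|\bigr],\\
b_\ep&=C_\ep(s+i\ep\xi)\frac{2\sqrt s}{q\,\omega_\ep}
\bigl[g_1(\ep\mu)+O(\eta)\ell^{1/2}\|g(\ep\mu)\|\bigr].
\end{align*}
Here $C_\ep=B\,\omega_\ep^{1-N}e^{-i\ep\gamma s/2}(2s)^{\ep\mu}$, and
$B=B(n,\mu)$ is independent of $\ep$, holomorphic in $\mu$ and nowhere zero.
\end{prop}

We shall use the Liouville--Green theorem in Olver's form
\cite[Ch.~6, Thm~11.1]{O}. Let $P\ne0$ and $K$ be holomorphic near a path along
which $\re\int\sqrt P$ does not decrease. Then $v''=(P+K)v$ has a solution
$P^{-1/4}e^{-\int\sqrt P}(1+\epsilon)$ with
$|\epsilon|,\,|P^{-1/2}\epsilon'|\le e^{\mathcal V}-1$. Here $\mathcal V$ is the
integral of $|P^{-1/4}(P^{-1/4})''-KP^{-1/2}|$ over the rest of the path.

We also need a stability property of Weber's function $U(a,\zeta)$ which is
uniform in large $a$, even when a turning point is present.

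\begin{lemma}\label{weber}
Let $|\im a|\le M$ and $\ell=1+|a|$, with $T^2/\ell$ sufficiently large and
$0<\delta\le1$. Suppose that $v''=(\zeta^2/4+a+K)v$ on $[0,T]$, where
$K=O(\delta(1+\zeta^2)/T^2)$. Suppose also that $v/U$ and $v'/U'$ are
$1+O(\delta)$ at $\zeta=T$. Then, at $\zeta=0$,
\[
|v-U|+\ell^{-1/2}|v'-U'|=O(\delta)\bigl(|U|+\ell^{-1/2}|U'|\bigr).
\]
\end{lemma}

\begin{proof}
Put $P=\zeta^2/4+a$, $\Omega=|P|^{1/2}+\ell^{1/6}$ and
$\|v\|_\zeta=\Omega^{1/2}|v|+\Omega^{-1/2}|v'|$. Take $\re\sqrt P\ge0$. For
$\tau\ge1$, the set of $\zeta\geq0$ with $|P|\le\tau$ is an interval, possibly
empty, of length $O(\tau(\tau+\ell)^{-1/2})$. Let $I$ be this interval for
$\tau=L\ell^{1/3}$, where $L$ is a large constant. Since
$\zeta^2\le4(|P|+\ell)$, summation over dyadic values of $|P|$ gives
\[
\int_{[0,\infty)\setminus I}\Bigl(\frac1{|P|^{3/2}}+\frac{\zeta^2}{|P|^{5/2}}\Bigr)d\zeta
=O(1/L),\qquad \int_0^{4\sqrt\ell}\frac{d\zeta}\Omega=O(1).
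\]
Also $|P'||P|^{-3/2}=O(1/L)$ off $I$. So on each interval complementary to $I$
there are two solutions which, together with their derivatives, have the
Liouville--Green form with relative error $O(1/L)$.

On $I$ we have $\Omega\asymp\ell^{1/6}$ and $|I|=O(\ell^{-1/6})$. Hence the
transfer matrices of $v''=Pv$ within $I$, in either direction, are bounded in
the norms $\|\cdot\|_\zeta$. To the left of $I$ we have $\re P<0$ and
$|\im P|\le M$, so $\re\sqrt P=O(1/\Omega)$, whose integral is bounded.

Let $\mathcal M(\zeta)=\exp\int_\zeta^T\re\sqrt P$. It follows that the transfer
matrix from $\zeta'$ to $\zeta\le\zeta'$ has norm
$O(\mathcal M(\zeta)/\mathcal M(\zeta'))$. Since $U$ is the recessive solution
on the unbounded interval, it also follows that
$\|U\|_0\asymp\mathcal M(0)\|U\|_T$. Finally $\Omega\asymp\zeta$ for
$\zeta\ge4\sqrt\ell$, so $\int_0^T|K|\Omega^{-1}d\zeta=O(\delta)$. Variation of
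constants and Gronwall's inequality give
$\|v-U\|_0=O(\delta)\mathcal M(0)\|U\|_T=O(\delta)\|U\|_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{direct}]
{\sl Step 1: a scalar equation.} Write $\Psi=(\psi,\phi)^T$ and
$f=\psi-z\phi/2$. Then (\ref{lax}) becomes
\begin{equation}
f'=-\xi zf-h\phi,\quad \phi'=-(z^2+p)f+\xi z\phi,\quad
h=\frac{z^4-(p+2\gamma)z^2}4+q .
\label{symlax}
\end{equation}
In particular $a_\ep=f(0)$ and $b_\ep=-f'(0)/q$. Eliminating $\phi$ and using
(\ref{q}), we get
\[
f''=\Bigl(\frac{z^6}4-\frac{\gamma z^4}2-(s^2+c_0)z^2+pq-\xi\Bigr)f
+\frac{h'}h(f'+\xi zf).
\]
Put $z=\omega_\ep r$, $t=r^2$ and $v=h^{-1/2}f$. Then $v_{rr}=(F+G+K)v$, where
\begin{gather*}
F=t\rho^2+2\ep s\mu,\qquad G=2i\ep\xi\,t\,h_t/h,\qquad
K=h^{1/2}(h^{-1/2})_{rr},\\
\rho^2=s^2+c_0+\tfrac12i\ep\gamma t+\tfrac14t^2 .
\end{gather*}
Note that $h=h_0+p(p+2\gamma-i\ep t)/4$, where $h_0=-(\rho^2+\xi^2)$.

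{\sl Step 2: from infinity to $r=1$.} Follow the ray $\arg(t-1)=\theta$, where
$\theta=\pm\pi/16$ is chosen so that $2\theta$ differs from $\arg q$ by at least
$\pi/8$. Since $(1+|p|)^2=o(|q|)$, on this path
\[
|h|\asymp|h_0|\asymp|q|+|t|^2,\quad |\rho|\asymp s+|t|,\quad
F=t\rho^2(1+o(1)),\quad G=O(s).
\]
These bounds also hold in discs of radius $c|r|$ about its points, for a small
$c>0$. As $|\arg\rho|\le\pi/16+o(1)$, the real part of $\int\sqrt{F+G}\,dr$
increases. Cauchy's estimates show that the Liouville--Green theorem applies
with $P=F+G$ and $\mathcal V=O(\int s^{-1}|r|^{-3}|dr|)=O(1/s)$. Its solution is
recessive, so it is a multiple of the $v$ that belongs to $\Psi_\ep$.

In the exponent we replace $\sqrt{F+G}$ by $\sqrt F+G/(2r\rho)$. The terms
quadratic in $G$ have integral $O(1/s)$. Replacing $G/\sqrt F$ by $G/(r\rho)$
costs at most a constant times
\[
\frac{|\mu|}s\int\frac{|t|+|p|}{|q|+|t|^2}\,\frac{|dt|}{|t|}
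=O\Bigl(\frac{|\mu|}{s|q|^{1/2}}+\frac{|\mu||p|\log s}{s|q|}\Bigr)=O(\eta).
\]
Here we used $\mu=O(1+|pq|/s)$ and $q=O(s^2)$ in the first term, and
(\ref{dom}) in the second.

The factor $h^{1/2}\exp(-\int G\,dr/(2r\rho))$ in $f$ has logarithmic
differential $\frac12(1-i\ep\xi/\rho)\,d\log h$. With $h_0$ in place of $h$,
this is exactly $d\log(\rho+i\ep\xi)$. Now
\[
\log\frac h{h_0}=O\Bigl(\frac{|p|(|t|+|p|)}{|q|+|t|^2}\Bigr),\qquad
\frac d{dt}\frac\xi\rho=O\Bigl(\frac{s|t|}{(s+|t|)^3}\Bigr).
\]
An integration by parts shows that replacing $h$ by $h_0$ also costs $O(\eta)$.

Let $\Theta$ be the primitive of $\frac12(\rho^2+2\ep s\mu/t)^{1/2}$ such that
\[
\Theta=\tfrac18t^2+\tfrac14i\ep\gamma t+\tfrac14(2N-1)\log t+o(1)\qquad(t\to\infty).
\]
The normalization $f\sim-\frac12z^{1-N}e^{V/2}$ now gives, at $r=1$,
\begin{equation}
f=-\frac{\omega_\ep^{1-N}}{\sqrt2}(s+i\ep\xi)F_0^{-1/4}e^{-\Theta}(1+O(\eta)),
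\quad \frac{v_r}v=-\sqrt{F_0}\,(1+O(1/s)),
\label{outer}
\end{equation}
where $F_0=s^2t+2\ep s\mu$. We have used $\rho(1)=s+O(1/s)$.

{\sl Step 3: from $r=1$ to $r=0$.} The function
$\mathcal U(r)=U(\ep\mu,\sqrt{2s}\,r)$ solves $\mathcal U_{rr}=F_0\,\mathcal U$,
and $U(a,\zeta)\sim\zeta^{-a-1/2}e^{-\zeta^2/4}$ as $\zeta\to+\infty$. Let
$\Theta_0$ be the primitive of $\frac12(s^2+2\ep s\mu/t)^{1/2}$ with
$\Theta_0=\frac12st+\frac12\ep\mu\log t+o(1)$. The Liouville--Green theorem on
$[1,\infty)$ gives, at $r=1$ and with relative errors $O(1/s)$,
\begin{equation}
\mathcal U\approx(2s)^{-\ep\mu/2-1/4}s^{1/2}F_0^{-1/4}e^{-\Theta_0},\qquad
\mathcal U_r/\mathcal U\approx-\sqrt{F_0}.
\label{model}
\end{equation}
On $0\le r\le1$, the conditions (\ref{dom}) give $h=q(1+O(1/s))$ and
$F+G+K=F_0+O(r^2+1/s)$. So Lemma \ref{weber} applies to a multiple of $v$, with
$T^2=2s$ and $\delta=1/s$. The multiple is read off from (\ref{outer}) and
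(\ref{model}). Recall that
\[
U(a,0)=\sqrt\pi\,2^{-a/2-1/4}g_0(a),\qquad
U'(a,0)=-\sqrt\pi\,2^{-a/2+1/4}g_1(a).
\]
Put $\Delta_\ep=\Theta(1)-\Theta_0(1)$. The proposition follows, with $B$ a
constant multiple of $s^{-1/2}e^{-(\Delta_++\Delta_-)/2}$, once we show that
\begin{equation}
\Delta_+-\Delta_-=i\gamma s-\mu\log 4s+O(1/s).
\label{delta}
\end{equation}

{\sl Step 4: the phase.} By Cauchy's theorem we may integrate over real $t$.
We expand both square roots in powers of $\mu$. Let $s_0=\rho(0)=s+O(1/s)$.

The term of order zero is elementary, since
$\rho^2=\frac14(t+i\ep\gamma)^2+N-\frac12$. Up to a quantity independent of
$\ep$, its contribution to $\Delta_\ep$ is
\[
\tfrac14i\ep\gamma s_0+\tfrac14(2N-1)\log(s_0+\tfrac12i\ep\gamma)+O(1/s).
\]
This contributes $i\gamma s+O(1/s)$ to (\ref{delta}). The term of order one is
\[
-\frac{\ep\mu}2\int_1^\infty\frac{s\,dt}{t\rho}
=-\frac{\ep\mu}2\Bigl(\log\frac{4s^2}{s+i\ep\gamma/2}+O(s^{-2}\log s)\Bigr),
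\]
which contributes $-\mu\log4s+O(1/s)$. The term of order two is
$\frac14s^2\mu^2\int_1^\infty(\rho^{-3}-s^{-3})t^{-2}dt$. The two values of
$\rho^{-3}$ differ by $O(t(s+t)^{-5})$, so this term contributes
$O(|\mu|^2s^{-3}\log s)$. Finally, since $\rho^2-s^2=O(t^2)$, the Taylor
remainders of the two square roots differ by
$O(|\mu|^3s^{-2}t^{-3}\min(1,t^2/s^2))$. The integral of this is
$O(|\mu|^3s^{-4}\log s)$. The last two contributions are $O(1/s)$ by
(\ref{dom}).
\end{proof}

We now take ratios. The reflection formula gives
\[
\pi g_0(\mu)g_1(-\mu)=\cos\tfrac\pi2(\mu+\tfrac12),\qquad
\pi g_1(\mu)g_0(-\mu)=\sin\tfrac\pi2(\mu+\tfrac12),
\]
and Stirling's formula gives $|g_1(a)|\asymp(1+|a|)^{1/2}|g_0(a)|$ for
$\re a\ge0$. Hence $\ell^{1/2}\|g(\mu)\|\,\|g(-\mu)\|\asymp1$. Moreover, each of
the two terms of $\|g(\pm\mu)\|$ is comparable with their sum at distance at
least $1/4$ from its zeros. It follows that the states (\ref{dom}) are not
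exceptional, and that
\begin{align}
\frac{X+Y}{X-Y}&=e^{i\pi(\mu+1/2)}(1+O(\eta)),\label{r0}\\
X&=\Xi\,W(2s)^{2\mu}\frac{g_0(\mu)}{g_0(-\mu)}(1+O(\eta)),\label{r1}\\
Y&=i\,\Xi\,W(2s)^{2\mu}\frac{g_1(\mu)}{g_1(-\mu)}(1+O(\eta)),\label{r2}
\end{align}
where $\Xi=e^{i\pi(N-1)/2-i\gamma s}$. Eqn (\ref{r1}) requires $\mu$ to be at
distance at least $1/4$ from $\pm\frac32,\pm\frac72,\dots$, and Eqn (\ref{r2})
requires the same for $\pm\frac12,\pm\frac52,\dots$. On any disc of radius $1/4$
in the $\mu$-plane, at least one of the two holds throughout.

\section{Inversion}
Here we prove that any asymptotic data belong to exactly one non-exceptional
solution, and that this solution satisfies (\ref{formula}). For each large $n$
we construct a state, at a level $m$ near $n$, with $(X,Y)=(X_m,X_{m+1})$. One
such state generates a solution with the given data. By Lemma \ref{uniq}, every
solution with these data passes through all the states constructed.

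Fix the data, and put $\mu_j=\nu_j-1/2$. Whenever $A_j\ne0,\infty$, the
duplication and reflection formulae turn (\ref{dicta}), (\ref{dictb}) into
\begin{equation}
(X_j,X_{j+1})=e^{i\pi(\beta+j-1)/2}\,2^{-\mu_j}A_j
\Bigl(\frac{g_0(\mu_j)}{g_0(-\mu_j)},\ i\frac{g_1(\mu_j)}{g_1(-\mu_j)}\Bigr).
\label{target}
\end{equation}
We have $w_{j+1}=\nu_jw_j/(8n)$ for $\nu_j\neq0$, and $\nu_j/(8n)=O(n^{-1/2})$
in the range of the product. For fixed $j$ with $A_j\ne0,\infty$, we have
$\log|w_j|=O(\sqrt n)$. So there is a unique $k=k(n)$ in that range with
$|w_{k-1}|\ge1>|w_k|$, and $k=O(\sqrt n/\log n)$. Let
\[
d=\max(|w_k|,\,1/|w_{k-1}|),
\]
and let $J\in\{k-1,k\}$ be an index at which the maximum is attained. Then
$d^2\ge|\nu_{k-1}|/(8n)$. Hence, for some $c>0$ depending only on the data, one
of the following two cases occurs.

\medskip\noindent{\sl Case 1: $d\ge c(1+|\nu_J|)^{1/2}/\sqrt n$.}
Choose $m\in\{n-1,n,n+1,n+2\}$, with $m\equiv J\pmod2$, so that
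\[
w:=(-1)^{(m-J)/2}w_J(n)\quad\text{has}\quad\re w\ge0 .
\]
Put $w_\pm=(-1)^{(m-J)/2}w_{J\pm1}(n)$. We use the notation of Section 4 at
level $m$, and look for a state with
\[
\mu=\mu_J+\delta,\qquad W=we^\tau,\qquad|\delta|,|\tau|\le1/4 .
\]
Here $|1+W|\asymp1+|W|$. Thus $\xi=is(1-W)/(1+W)=O(s)$, and
$s^2+\xi^2=4s^2W/(1+W)^2$ has modulus comparable with $s^2d$. With $q$ given by
(\ref{q}), the equation $p=(\xi-2is\mu)/q$ is a contraction on a disc
$|p|\le C\ell^{1/2}$. It defines a state which depends continuously on
$(\delta,\tau)$, satisfies (\ref{dom}) for a fixed $M$, and has
$p=O(\ell/(sd))$.

Compare (\ref{r0}) with (\ref{nu}). Compare also whichever of (\ref{r1}),
(\ref{r2}) is valid on $|\delta|\le1/4$ with (\ref{target}), noting that
$w_J(m)=w_J(n)(1+O(1/s))$. We find that $(X,Y)=(X_J,X_{J+1})$ provided that
\[
\delta=e_1(\delta,\tau),\qquad\tau=\Phi(\delta)+e_2(\delta,\tau).
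\]
Here $e_1,e_2$ are continuous and $O(\eta)$. The function $\Phi$ comes from the
change in $(2s)^{2\mu}$ and in the Gamma functions, and is $O(|\delta|\log s)$.
Since $\eta=O(s^{-1/2})$, the map $(\delta,\tau)\mapsto(e_1,\Phi(e_1)+e_2)$ sends
the bidisc into itself. Brouwer's theorem supplies the required state, with
$\delta=O(\eta)$ and $\tau=O(\eta\log s)$.

We next evaluate this state. Put
\[
T=\frac{1-w}{1+w},\qquad R=\frac2{w_-}+2w_+
=\frac1{4n}\Bigl(\frac{\nu_J-1}w+\nu_Jw\Bigr).
\]
Then $|T|\le1$, and both $1/w_-$ and $w_+$ are $O(\ell^{1/2}/s)$, so their
squares are $O(1/s)$. Also
\begin{equation}
(T-1)/w_-=O(\ell/s^2),\qquad(T+1)w_+=O(\ell/s^2).
\label{small}
\end{equation}
Since $d\eta=O(1/s)$, we have $\xi/s=iT+O(d|\tau|)=iT+O(s^{-1}\log s)$. Further,
\[
p=\frac i{4s}\Bigl(\frac{2\mu-1}W+4\mu+(2\mu+1)W\Bigr)(1+O(\eta))=2isR+O(1),
\]
because $\ell^{1/2}\eta\log s=O(\ell s^{-1}\log s)=O(1)$. Now use
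\begin{gather*}
y_m=\xi+\tfrac12(p+\gamma),\qquad y_{m-1}=-\xi+\tfrac12(p+\gamma),\\
y_{m+1}=(m+\beta)/y_m-p,\qquad y_{m-2}=(m-1+\beta)/y_{m-1}-p .
\end{gather*}
By (\ref{small}), $RT^2=R+O(1/s)$. We obtain, with errors $O(s^{-1}\log s)$,
\begin{equation}
\begin{aligned}
s/y_{m-2}&\approx-i(T+R),&\qquad y_{m-1}/s&\approx-i(T-R),\\
y_m/s&\approx i(T+R),& s/y_{m+1}&\approx i(T-R).
\end{aligned}
\label{four}
\end{equation}
These remain valid when $y_{m-2}$ or $y_{m+1}$ is infinite.

On the other hand, the factors in (\ref{formula}) with $|j-J|\ge2$ differ from
$\pm1$ by amounts whose sum is $O(1/s)$. So the right side of (\ref{formula}) is
\[
i(-1)^{n-m}\,\frac{1-Z_{n,J}}{1+Z_{n,J}}
\Bigl(1-\frac2{Z_{n,J-1}}-2Z_{n,J+1}+O(1/s)\Bigr).
\]
For $n=m-2,\,m-1,\,m,\,m+1$, the triple $(Z_{n,J-1},Z_{n,J},Z_{n,J+1})$ is
\[
(w_-,-w,-w_+),\quad(w_-,w,-w_+),\quad(-w_-,w,w_+),\quad(-w_-,-w,w_+)
\]
respectively. By (\ref{small}), these reproduce the four values in
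(\ref{four}). This proves (\ref{formula}) in Case 1.

\medskip\noindent{\sl Case 2: $\nu_k=1$ and $d<1/(10\sqrt n)$.}
Choose $m\in\{n,n+1\}$ with $m\equiv k\pmod 2$. At level $m$, put $q=s\tilde q$
and consider the bidisc $|p|,|\tilde q|\le1/2$. Take the root
$\xi=is+i\tilde q/2+O(1/s)$ of (\ref{q}). Then $\mu=\frac12+\sigma+O(1/s)$,
where $\sigma=ip\tilde q/2$. On $|\tilde q|=1/2$, Proposition \ref{direct}
applies and gives, with errors $O(1/s)$,
\begin{align*}
\frac{a_+}{C_+}&\approx-\frac{\tilde q}{2\Gamma(1+\sigma/2)},&
\frac{a_-}{2sC_-}&\approx\frac1{\Gamma((1-\sigma)/2)},\\
\frac{\omega_+\sqrt s\,b_+}{C_+}&\approx-\frac1{\Gamma((1+\sigma)/2)},&
\frac{\omega_-b_-}{\sqrt s\,C_-}&\approx-\frac{ip}{\Gamma(1-\sigma/2)}.
\end{align*}
All these functions are holomorphic, so the maximum principle extends the
estimates to the whole bidisc. Let
$Q(\sigma)=\Gamma((1-\sigma)/2)/\Gamma(1+\sigma/2)$. The equations
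$a_+/a_-=X_k$ and $b_-/b_+=1/X_{k-1}$ become
\[
\tilde q=-\frac{2(2s)^{1-2\mu}}{Q(\sigma)}\frac{X_k}\Xi+O(1/s),\qquad
p=\frac{2(2s)^{2\mu-1}}{Q(-\sigma)}\frac\Xi{X_{k-1}}+O(1/s).
\]
By (\ref{dictb}), both $|X_k/\Xi|$ and $|\Xi/X_{k-1}|$ are at most
$2\sqrt\pi\,sd\,(1+o(1))$, and one of them is zero. Restrict the unknown whose
main term vanishes to a disc of radius $C/s$. Then $\sigma=O(1/s)$,
$(2s)^{2\mu-1}\to1$ and $Q(\pm\sigma)\to\sqrt\pi$. So the other right side has
modulus at most $2/5+o(1)$, and Brouwer's theorem again gives a solution. It is
not exceptional, because $a_+b_-=0\ne a_-b_+$.

This state has $y_m=is+O(1)$ and $y_{m-1}=-is+O(1)$. Hence
\begin{equation}
y_n=i(-1)^{n-k}\sqrt n+O(1).
\label{node}
\end{equation}
The right side of (\ref{formula}) is $i(-1)^{n-k}+O(1/s)$, so (\ref{formula})
holds in Case 2 as well.

\section{Pole-free Solutions}
To finish the proof of Theorem \ref{main}, we show that the exceptional
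solutions are exactly the pole-free ones.

First, $\lambda_2$ and $\lambda_4$ cannot both vanish. If they did, all $\Psi_k$
with odd $k$ would coincide. At a level with $\re N>0$, the nonzero entire
function $e^{-V/2}\Psi_1$ would then tend to zero at infinity.

Suppose $\lambda_2=0$. Then $\Psi_4=\Psi_0+(\lambda_1+\lambda_3)\Psi_1$ and
$\Psi_5=\Psi_1+\lambda_4\Psi_4$. By (\ref{sym}), the vanishing of the trace of
$\iota$ reads
\begin{equation}
\lambda_4(\lambda_1+\lambda_3)=\kappa^2-1 .
\label{trace}
\end{equation}
By Lemma \ref{uniq}(i), the first integral $\Lambda=\lambda_3\lambda_4$
determines the solution. If $\lambda_4=0$, the same holds with all indices
increased by two.

Next we construct the pole-free families. The substitution
$y_n=\pm\sqrt{n/3}+\delta_n$ gives
\[
4\delta_n=\gamma-\delta_{n+1}-\delta_{n-1}+O(n^{-1/2}).
\]
For bounded $\delta_n$, the last term has Lipschitz constant $O(n^{-1/2})$. Take
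$n\ge n_0$ with $n_0$ large, and set $\delta_{n_0-1}=0$. We obtain a contraction
on $\sup|\delta_n|\le1+|\gamma|$, and hence a solution $y_n^*$ which is locally
continuous in $\beta,\gamma$.

The linearized equation at $y^*$ is $v_{n+1}+(4+o(1))v_n+v_{n-1}=0$. By the
Poincar\'e--Perron theorem it has a solution with $v_{n+1}/v_n\to\sqrt3-2$. Put
$y_n=y_n^*+cv_n+r_n$. Then
\[
r_{n-1}=-(4+o(1))r_n-r_{n+1}+O(|cv_n+r_n|^2).
\]
Note that $(2-\sqrt3)^2<\frac19<2-\sqrt3$ and $\frac49+\frac1{81}<\frac12$. For
$c$ in any disc, this equation is therefore a contraction on
$\sup_{n\ge n_1}9^n|r_n|\le1$ when $n_1$ is large. We get distinct solutions
$y_n(c)=\pm\sqrt{n/3}+O(1)$ which depend holomorphically on $c\in\C$.

These solutions are exceptional, since by Section 5 every other solution has
$y_{m-1}+y_m=o(\sqrt m)$ for infinitely many $m$. By connectedness, the same one
of $\lambda_2,\lambda_4$ vanishes for all $c$. Then $\Lambda(c)$ is an injective
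entire function, so it takes every value. Each family thus exhausts one of the
two classes $\lambda_2=0$ and $\lambda_4=0$. The two families are disjoint, so
together they exhaust both. This proves Theorem \ref{main}. \qed

\medskip
For Section 8 we note that the family with the plus sign is the class
$\lambda_2=0$. By continuity of $y^*$, it is enough to check this for
$\beta=\gamma=0$. The recurrence coefficients of the monic orthogonal
polynomials $\pi_n$ for the weight $e^{-V}$ on the real line then solve dPI, and
satisfy $y_n\sim\sqrt{n/3}$ \cite{F}. The Cauchy transform of
$(\pi_n,\pi_{n-1})^Te^{-V}$, multiplied by $e^{V/2}$, solves (\ref{lax})
\cite{FIK}. It is asymptotic to one multiple of $(0,1)^Tz^{-n}e^{V/2}$ in the
whole upper half-plane. Hence $\Psi_1=\Psi_3$.

\section{Evolution of the Energy}
We now prove Theorem \ref{energy}. Let $H_n=n^{3/2}\mathcal E_n$. Eqn
(\ref{dPI}) gives the exact relation
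\[
H_{n+1}-H_n=-(y_n+y_{n+1}-\gamma).
\]
At the level $m$ of Section 5, we have
$H_m=p(q-\frac12)=-2is\mu+O(s)$ and $\mu=J+O(1)$. Since $m-2\le n\le m+1$ and
$y_{m-1},y_m=O(s)$, it follows that
\begin{equation}
n\mathcal E_n=-2iJ+O(1+|u_n|).
\label{EJ}
\end{equation}

Let $\gamma$ be real. Then $|w_j|=|A_j|(8n)^{1/2-\re\nu_j}$, so $J$ is bounded.
Choose $k$ with $0<\re\nu_k\le1$. Both $w_{k+1}$ and $1/w_{k-1}$ are
$O(n^{-1/2})$, and (\ref{formula}) reduces to
\[
u_n\simeq i(-1)^{n-k}\,\frac{1-Z_{n,k}}{1+Z_{n,k}} .
\]
For a real solution this forces $|w_k|\to1$. Thus $\re\nu_k=1/2$, $|A_k|=1$ and
$w_k=e^{2i\theta_n}$, which gives (i).

Under the hypotheses of (ii), $d$ is zero or decays exponentially in $\sqrt n$.
So Case 2 applies for all large $n$, and (\ref{node}) is the assertion.

In case (iii), $|J|\to\infty$ and $J$ has the sign of $-\im\gamma$. For large
$|j|\le2\sqrt n$ of that sign, Stirling's formula gives
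\[
\log|w_j|=-\sqrt n\,\im\gamma-j\log(8en/|j|)+O(\log n).
\]
The derivative of $j\log(8en/|j|)$ is at least $\frac12\log n$ in this range.
Hence $J=J_*+O(1)$, where $J_*\sim-2\sqrt n\,\im\gamma/\log n$, and (\ref{EJ})
gives both formulae for $\mathcal E_n$.

Finally, $k(n)$ changes infinitely often, while
$w_j(n+1)/w_j(n)=1+O(n^{-1/2})$. So $|w_J|\to1$ along a subsequence. There
(\ref{formula}) shows that $u_n$ approaches the extended real line, and so stays
away from $\pm i$. \qed

\section{Connection Formulae}
It remains to prove Theorem \ref{conn}. A state $(x,y)$ of $y$ at level $n$
corresponds to the state $(-iy,-ix)$ of $\hat y$ at level $1-n$. For the latter,
\[
\hat p=-ip,\qquad\hat q=-q,\qquad\hat\xi=i\xi .
\]
Let $\omega=e^{i\pi/4}$. If $(f,\phi)$ solves (\ref{symlax}), then
$(-f(\omega z),\omega\phi(\omega z))$ solves the same system for the new state.
This map sends $\Psi_2,\Psi_4$ to multiples of $\hat\Psi_1,\hat\Psi_3$. The two
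multiples are equal, because $\Psi_2$ and $\Psi_4$ have the same formal
expansion. Hence $\hat\lambda_2$ and $\hat\lambda_4$ are nonzero multiples of
$\lambda_3$ and $\lambda_1$. So $\hat y$ is pole-free exactly when
$a_2b_4=\pm a_4b_2$, and otherwise
\begin{equation}
\hat X_{1-n}=a_2/a_4,\qquad\hat X_{-n}=b_2/b_4 .
\label{hat}
\end{equation}
The definition of the multipliers and (\ref{sym}) give
\begin{equation}
\lambda_2\binom{a_2}{b_2}=\binom{a_3-a_1}{b_3-b_1},\qquad
\lambda_4\binom{a_4}{b_4}=-\binom{a_3+\kappa a_1}{b_3-\kappa b_1}.
\label{even}
\end{equation}
If $y$ is not pole-free, then $\lambda_4/\lambda_2=-\kappa(Y+X)/(Y-X)$.
Substituting (\ref{even}) into these conditions and into (\ref{hat}) proves (i).

For (ii), Section 6 gives $\Psi_3=\Psi_1$ and $\lambda_4=-2\kappa a_1b_1\ne0$.
We use $\Psi_2=\Psi_4-\lambda_3\Psi_1$ and the second equation in (\ref{even}).
Unless $\hat y$ is pole-free, we obtain
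\[
\hat X_j=1+\frac\Lambda{1-\kappa_j},\qquad\Lambda=\lambda_3\lambda_4 .
\]
Note that $\im\hat\gamma=-\re\gamma$. By Theorem \ref{energy} and
(\ref{dictb}), the behaviour $\hat y_n\sim i(-1)^{n-k}\sqrt n$ occurs exactly
when $\hat X_k=0$ if $\re\gamma>0$, and exactly when $\hat X_{k-1}=\infty$ if
$\re\gamma<0$.

Let $\beta\notin\Z$. Then every $\Lambda\in\C$ belongs to one two-sided
solution, and $\hat X_j$ is never infinite. We have $\hat X_k=0$ only for
$\Lambda=\kappa_k-1$. For this value the other ratio in (\ref{hat}) is
$2\kappa_k/(1+\kappa_k)\ne0$, so $\hat y$ is indeed not pole-free. This proves
the assertions for $\beta\notin\Z$.

Let $\beta\in\Z$. Then (\ref{trace}) gives $\lambda_1=-\lambda_3$. These do not
vanish, because $\hat\lambda_2$ and $\hat\lambda_4$ cannot both be zero. Thus
$\hat y$ is not pole-free, $\Lambda\ne0$, and $\hat X_j=\infty$ for even
$j+\beta$. For $\re\gamma<0$ we conclude that
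$y_{-n}=i\hat y_n\sim(-1)^{n+\beta}\sqrt n$. \qed

\end{document}
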